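\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\M}{\mathbf M}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Eo}{\mathbf E_\omega(\mathcal L)}
\newcommand{\No}{\mathcal N_\omega}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Positive cubature formulas with few nodes]{Positive cubature formulas with few nodes on compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On every compact Riemannian manifold of dimension $n$ we construct positive cubature formulas which are exact on a space of band-limited functions of dimension $\mathcal N$ and have at most $(\kappa_n+o(1))\mathcal N$ nodes. Here $\kappa_n<1$ for all $n$, $\kappa_2<0.3632$, and $(n+1)\kappa_n\to1$ as $n\to\infty$. For a generic metric no exact formula has fewer than $\mathcal N/(n+1)$ nodes.
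\end{abstract}

\maketitle

\section{Introduction}

Integrals over the sphere and other curved spaces have to be discretized in geophysics, cosmology and imaging, and the cost of a computation grows with the number of nodes. Positive cubature formulas whose number of nodes has the optimal order of growth are known on spheres \cite{MNW}, \cite{BRV} and on general compact manifolds \cite{FM}, \cite{PG}, \cite{GG}, \cite{EEGGP}. This paper is concerned with the \textit{leading constant} in that number.

Let $\M$ be a compact connected Riemannian manifold without boundary, $n=\dim\M$, with Riemannian measure $dx$. Let $\mathcal L$ be a second-order elliptic differential operator with smooth real coefficients which is self-adjoint and non-negative in $L_2(\M)$. We write $\lambda_0\le\lambda_1\le\dots$ for its eigenvalues and $u_0,u_1,\dots$ for real orthonormal eigenfunctions. The space $\Eo$ of band-limited functions is the real span of the $u_j$ with $\lambda_j\le\omega$. We put $\No=\dim\Eo$ and $\rho=\omega^{-1/2}$. For an exact formula
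\begin{equation}\label{exact}
\int_\M f\,dx=\sum_{k=1}^N\mu_kf(z_k),\qquad f\in\Eo,
\end{equation}
we consider three questions:

1. how small the ratio $N/\No$ can be made when $\omega$ is large;

2. whether this can be done with separated nodes and positive weights of size $\rho^n$;

3. how far the result is from the true minimum.

Pesenson and Geller \cite[Theorem 5.3]{PG} obtained \eqref{exact} with weights of size $\rho^n$ on every sufficiently fine metric lattice. This gives $N\le C\No$ with an unspecified $C=C(\M,\mathcal L)$. Tchakaloff's theorem \cite{Tc} gives positive weights and $N\le\No$, without lower bounds for the weights or the separation. We know of no better bound for general manifolds. For polynomials of degree $t$ on $S^2$, where $\No=(t+1)^2$, product Gauss rules have about $t^2/2$ nodes. The best bound known to us there is $(13/32+o(1))t^2\approx0.406\,t^2$, due to Cheng and Yu \cite{CY}.

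A node and its weight carry $n+1$ parameters, which suggests the ratio $1/(n+1)$. This count goes back to McLaren \cite{Mc}, and on $S^2$ it agrees with computations \cite{AB}. Steinerberger \cite{St} proved lower bounds for positive formulas (the ratio $1/4$ for surfaces) and asked whether the parameter count gives the true constant.

In section 2 we define a constant $\kappa_n$ by a periodic problem in $\R^n$. Our main result, Theorem \ref{main} in section 4, states that \textit{on every manifold} there are formulas \eqref{exact} with $N\le(\kappa_n+o(1))\No$. For any fixed ratio above $\kappa_n$ they have separated nodes and weights of size $\rho^n$, as in \cite{PG}. In sections 5 and 6 we prove that
\begin{gather*}
\kappa_1\le\frac12,\qquad \kappa_2<0.3632,\qquad\kappa_3<0.312,\qquad \kappa_n\le\frac23e^{1/n}\quad(n\ge4),\\
\kappa_n\le\frac1{n+1}\left(1+C\sqrt{\frac{\log n}{n}}\right)\quad(n\ge2).
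\end{gather*}
Thus Tchakaloff's bound is improved in every dimension, and $0.3632\,t^2$ nodes suffice on $S^2$ for large $t$. In section 7 we show that $N\ge\No/(n+1)$ for the Laplace--Beltrami operator of a generic metric. Hence our constant is \textit{asymptotically sharp as $n\to\infty$}, and for generic surfaces it is within $9\%$ of the minimum. Section 8 contains an application to the discrete Fourier transform.

We do not decide whether $\kappa_n=1/(n+1)$ for a fixed $n\ge2$. Our nodes are specially constructed, whereas in \cite{PG} they can be prescribed.

The method is to place a lattice rule \cite{SJ} in coordinate charts and then to correct both its weights and its nodes. Correcting the weights of an approximate formula by duality is the idea of \cite{MNW} and \cite{PG}. Since the nodes move as well, we need a sampling inequality only for values \textit{together with gradients}, and such an inequality can hold with far fewer than $\No$ points. Local Paley--Wiener models were recently assembled by Huang \cite{Hu} to obtain sampling inequalities for algebraic polynomials. Other borrowed ideas are indicated where they are used.

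\section{Periodic cubature formulas}

Let $B$ be the closed unit ball of $\R^n$. Let $\Gamma\subset\R^n$ be a lattice and let $L=\{v: v\cdot\Gamma\subset2\pi\Z\}$ be its dual. For $\theta\in\R^n$ put
$$
\mathcal F(\theta)=(\theta+L)\cap B,\qquad m(\theta)=\#\mathcal F(\theta),
$$
and let $\mathcal T(\theta)$ be the complex span of the functions $e^{iv\cdot x}$ with $v\in L$, $\theta+v\in B$. Angle brackets denote the mean over $\theta\in\R^n/L$. In particular,
$$
\langle m\rangle=V(L):=\vol B/\det L .
$$

\begin{defn}
A \textit{periodic formula} is a finite set $X\subset\R^n/\Gamma$ with weights $w_x>0$ such that
$$
\sum_{x\in X}w_x\psi(x)=\int_{\R^n/\Gamma}\psi,\qquad\psi\in\mathcal T(0).
$$
Its \textit{density} is $\#X/V(L)$. Let $K(\theta)$ be the space of those $\psi\in\mathcal T(\theta)$ for which $\psi=0$ and $\nabla\psi=0$ on $X$. The formula is \textit{regular} if $K(\theta)=\{0\}$ for all $\theta$. The constant $\kappa_n$ is the infimum of the densities of regular periodic formulas.
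\end{defn}

Note that $\sum_{y\in\mathcal F(\theta)}c_ye^{i(y-\theta)\cdot x}$ vanishes with its gradient at $x$ if and only if
\begin{equation}\label{double}
\sum_{y\in\mathcal F(\theta)}c_ye^{iy\cdot x}\,(y,1)=0\quad\text{in }\mathbb C^{n+1}.
\end{equation}
The next lemma shows that a failure of regularity can be repaired at the cost of one node for each dimension of $K(\theta)$.

\begin{lem}\label{repair}
For every periodic formula,
$$
\kappa_n\le\frac{\#X+\langle\dim K\rangle}{V(L)} .
$$
\end{lem}

\begin{proof}
Let $T$ be a large integer. We regard the formula as having the period lattice $\Gamma'=T\Gamma$, and mark the corresponding objects by primes. Then $\#X'=T^n\#X$ and $V(L')=T^nV(L)$. Exactness is preserved, since summation over $\Gamma/\Gamma'$ annihilates the frequencies in $L'\setminus L$. The space $K'(\theta)$ is invariant under translations by $\Gamma$, so
$$
K'(\theta)=\bigoplus_{\beta\in L'/L}e^{i\beta\cdot x}K(\theta+\beta).
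$$
The function $\dim K$ is periodic and locally constant off a locally finite union of spheres. Its Riemann sums therefore converge uniformly in $\theta$, and
$$
q:=\max_\theta\dim K'(\theta)=(\langle\dim K\rangle+o(1))T^n .
$$

Up to multiplication by characters there are only finitely many spaces $K'(\theta)$, say $K_0=K'(0),K_1,\dots,K_s$. Choose a finite set $P\subset(\R^n/\Gamma')\setminus X'$ with more than $q$ points such that

(i) every non-zero real $\psi\in K_0$ takes a negative value on $P$;

(ii) no non-zero element of $K_j$ vanishes at $\dim K_j$ points of $P$, $0\le j\le s$.

\noindent Elements of $K_0$ vanish on $X'$, so they have integral zero. By compactness of the unit sphere, (i) holds for every sufficiently dense $P$. Condition (ii) says that finitely many determinants are non-zero. They are analytic in the points and do not vanish identically, so (ii) holds after a small perturbation.

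Let $d=\dim K_0$. This space is closed under conjugation, and we consider the evaluations $\delta_y$, $y\in P$, as functionals on its real part. By (i) their convex hull contains $0$. By Carath\'eodory's theorem and (ii), $0$ is a combination with positive coefficients of exactly $d+1$ of them, and these span the dual space. Enlarge these $d+1$ points to a set $Y\subset P$ of $q+1$ points. Express the sum of the new functionals through the old ones and add a large multiple of the positive relation. This gives numbers $c_y>0$ with
\begin{equation}\label{null}
\sum_{y\in Y}c_y\psi(y)=0,\qquad\psi\in K_0 .
\end{equation}

Consider the functional $\sum_{x\in X'}w_x\delta_x+\sum_{y\in Y}b_y\delta_y$ on the real part of $\mathcal T'(0)$ as a function of the positions $x$, the weights $w_x$ and the numbers $b_y$. At the initial formula, with $b=0$, it is the integral. The range of its derivative in $(x,w)$ is the annihilator of $K_0$. By (ii) the full derivative is onto, so the level set through the initial formula is a manifold near that point. By \eqref{null} this manifold has a tangent vector whose $b$-component is $(c_y)$. Moving slightly along a curve with this tangent, we obtain a periodic formula with positive weights and $T^n\#X+q+1$ nodes.

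By (ii) the set $X'\cup Y$ satisfies the regularity condition. This condition is the injectivity of finitely many matrices, so it survives a small motion of $X'$. It remains to let $T\to\infty$.
\end{proof}

\section{Plancherel--Polya-type inequalities with first derivatives}

We begin in Euclidean space. Fix a regular periodic formula. Let $\Lambda\subset\R^n$ be the preimage of $X$, with the weights extended periodically.

\begin{lem}\label{euclid}
If $F$ is a Schwartz function and $\supp\widehat F\subset B$, then
\begin{gather}
\sum_{y\in\Lambda}w_yF(y)=\int_{\R^n}F,\label{e1}\\
\|F\|_{L_1}\le C\sum_{y\in\Lambda}\big(|F(y)|+|\nabla F(y)|\big),\label{e2}\\
\sum_{y\in\Lambda}\ \sup_{|z-y|\le r}|\partial^\alpha F(z)|\le C_{\alpha,r}\|F\|_{L_1}.\label{e3}
\end{gather}
\end{lem}

\begin{proof}
By the Poisson summation formula, the function
$$
F_\theta(x)=\sum_{\gamma\in\Gamma}F(x+\gamma)e^{-i\theta\cdot(x+\gamma)}
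$$
belongs to $\mathcal T(\theta)$, and its integral over $\R^n/\Gamma$ is $\widehat F(\theta)$. The case $\theta=0$ gives \eqref{e1}.

Fix $\theta_0\in B$. By regularity, the integral of $\psi\in\mathcal T(\theta_0)$ is a fixed linear combination of the values of $\psi$ and $\nabla\psi$ on $X$. Since $B$ is closed, $\mathcal T(\theta)\subset\mathcal T(\theta_0)$ for $\theta$ near $\theta_0$, so the same combination applies to $F_\theta$. A finite smooth partition of unity on $B$ now yields
$$
\widehat F(\theta)=\sum_{y\in\Lambda}e^{-i\theta\cdot y}\big(A_y(\theta)F(y)+A'_y(\theta)\cdot\nabla F(y)\big),
$$
where $A_y,A'_y\in C_c^\infty$ depend only on the class of $y$ modulo $\Gamma$. Fourier inversion gives \eqref{e2}. Finally, \eqref{e3} follows from $F=F*\Theta$, where $\Theta$ is a Schwartz function with $\widehat\Theta=1$ on $B$.
\end{proof}

Let $p(x,\xi)$ be the principal symbol of $\mathcal L$, and let $\nu$ be the measure on $\M$ given by
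$$
\nu(A)=(2\pi)^{-n}\vol\{(x,\xi)\in T^*\M: x\in A,\ p(x,\xi)\le1\}.
$$
Weyl's formula \cite{Ho} states that $\No=(\nu(\M)+o(1))\rho^{-n}$. Given $\varepsilon\in(0,1)$, we call a chart \textit{admissible} if in it
$$
(1+\varepsilon)|\xi|\le\sqrt{p(x,\xi)}\le(1+2\varepsilon)|\xi| .
$$
A linear change of coordinates produces such a chart around any point. In this section and the next, $\|f\|$ is the norm in $L_1(\M)$.

\begin{lem}\label{local}
Let $a$ be smooth and compactly supported in an admissible chart. For $\omega\ge1$ and $f\in\Eo$ one can write
$$
(af)(\rho y)=F(y)+R(y),\qquad y\in\R^n,
$$
where $F$ is a Schwartz function, $\supp\widehat F\subset B$, and
$$
|\partial^\alpha R(y)|\le C(1+|y|)^{-n-1}\|f\|,\qquad|\alpha|\le2 .
$$
The constant $C$ does not depend on $f$ or $\omega$.
\end{lem}

\begin{proof}
Let $\lambda_j\le\omega$ and $|\xi|\ge(1+\varepsilon)^{-1/2}\rho^{-1}$. Then $p-\lambda_j\ge\varepsilon|\xi|^2$ in the chart. The transpose of $\mathcal L$ with respect to Lebesgue measure satisfies
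$$
(\mathcal L^t-\lambda_j)(be^{-ix\cdot\xi})=\big((p-\lambda_j)b+R_\xi b\big)e^{-ix\cdot\xi},
$$
where $R_\xi$ is a second-order operator with coefficients affine in $\xi$. Take $b=a/(p-\lambda_j)$ and integrate against $u_j$. We get $\widehat{au_j}(\xi)=-\widehat{a_1u_j}(\xi)$, where $a_1=R_\xi b$ is supported in $\supp a$ and
$$
\|a_1\|_{C^l}\le C_l|\xi|^{-1}\|a\|_{C^{l+2}} .
$$
Iteration gives $|\widehat{au_j}(\xi)|\le C_l|\xi|^{-l}$ for every $l$. Replacing $a$ by $x^\beta a$, we get the same bounds for all derivatives in $\xi$.

If $f=\sum c_ju_j$, then $\sum|c_j|\le\No\max\|u_j\|_\infty\|f\|\le C\rho^{-C}\|f\|$ by Weyl's formula and the Sobolev embedding theorem. Since $|\xi|\ge1/(2\rho)$, the power of $\rho$ can be absorbed. Thus $|\partial^\beta\widehat{af}(\xi)|\le C_{l,\beta}|\xi|^{-l}\|f\|$ in our range of $\xi$.

Choose a smooth $\chi$ supported in $B$ and equal to $1$ for $|\eta|\le(1+\varepsilon)^{-1/2}$, and put $\widehat F(\eta)=\chi(\eta)\rho^{-n}\widehat{af}(\eta/\rho)$. Then every Schwartz seminorm of $\widehat R$ is at most $C\|f\|$, uniformly in $\rho\le1$.
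\end{proof}

We can now pass to the manifold. Put
$$
f^*(x)=\sup_{\operatorname{dist}(z,x)\le\rho}\big(|f(z)|+\rho|\nabla f(z)|+\rho^2|\nabla^2f(z)|\big).
$$

\begin{thm}\label{PP}
Let $\kappa>\kappa_n$. There are an integer $J$ and constants $c,C>0$ such that for all large $\omega$ one can find a family of at most $\kappa\No$ points $x_k\in\M$, with weights $0\le w_k\le C\rho^n$, having the following properties:
\begin{enumerate}
\item the family splits into $J$ subfamilies, each of them $c\rho$-separated;
\item every point of $\M$ is within $C\rho$ of some $x_k$ with $w_k\ge c\rho^n$;
\item for all $f\in\Eo$,
\end{enumerate}
\begin{gather}
\Big|\int_\M f\,dx-\sum_kw_kf(x_k)\Big|\le C\rho\|f\|,\label{m1}\\
\|f\|\le C\sum_kw_k\big(|f(x_k)|+\rho|\nabla f(x_k)|\big),\label{m2}\\
\rho^n\sum_kf^*(x_k)\le C\|f\|.\label{m3}
\end{gather}
\end{thm}

\begin{proof}
Take a regular periodic formula of density $\kappa'<\kappa$, and take $\varepsilon$ such that $(1+2\varepsilon)^{n+1}\kappa'<\kappa$. Cover $\M$ by coordinate balls $D_1,\dots,D_J$ which are relatively compact in admissible charts. The closures of the sets $D_j\setminus\bigcup_{i<j}D_i$ cover $\M$ and overlap in null sets. A partition of unity $\{\phi_j\}$ subordinate to small neighborhoods of these closures satisfies
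$$
\sum_j\nu(\supp\phi_j)\le(1+\varepsilon)\nu(\M).
$$
Let $a_j$ be the product of $\phi_j$ and the density of $dx$ in the $j$-th chart. In that chart we take the points $\rho y\in\supp\phi_j$, $y\in\Lambda$, with the weights $\rho^nw_ya_j(\rho y)$. Property (1) is clear. Property (2) holds because at each point some $\phi_j$ is at least $1/J$.

The set $\Lambda$ has $\#X/\det\Gamma=\kappa'(2\pi)^{-n}\vol B$ points per unit volume. By admissibility, the $j$-th chart therefore contributes at most
$$
\big(\kappa'(1+2\varepsilon)^n\nu(\supp\phi_j)+o(1)\big)\rho^{-n}
$$
points. By Weyl's formula the total is at most $\kappa\No$ for large $\omega$.

We now apply Lemma \ref{local}. After multiplication by $\rho^n$, the remainder $R$ contributes $O(\rho^n\|f\|)$ to each sum and integral in Lemma \ref{euclid}. In particular $\rho^n\|F\|_{L_1}\le C\|f\|$. The choice $a=a_j$ in \eqref{e1} gives \eqref{m1}. The choice of an $a$ equal to $1$ near $\supp\phi_j$ in \eqref{e3} gives \eqref{m3}. The choice $a=a_j$ in \eqref{e2} gives
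$$
\int_\M\phi_j|f|\,dx\le C\rho^n\sum_{y\in\Lambda}\big(a_j|f|+\rho a_j|\nabla f|+\rho|\nabla a_j||f|\big)(\rho y)+C\rho\|f\| .
$$
By \eqref{m3} the terms with $\nabla a_j$ contribute $O(\rho\|f\|)$. Summing over $j$ and moving the term $O(\rho\|f\|)$ to the left, we obtain \eqref{m2}.
\end{proof}

\section{Positive cubature formulas with few nodes}

The following theorem is the main result of the paper.

\begin{thm}\label{main}
Let $\kappa>\kappa_n$. There are positive constants $a_1,a_2,c_1,c_2,\omega_0$, depending on $\M$, $\mathcal L$ and $\kappa$, such that for every $\omega\ge\omega_0$ there is a formula \eqref{exact}, exact on $\Eo$, with
$$
N\le\kappa\,\No,\qquad c_1\rho^n\le\mu_k\le c_2\rho^n .
$$
Its nodes are $a_1\rho$-separated, and the balls of radius $a_2\rho$ around them cover $\M$.
\end{thm}

\begin{proof}
We start from the family in Theorem \ref{PP}. Let $\delta>0$ be small and let $\rho\le\delta^2$. The constants $C$ below depend neither on $\delta$ nor on $\omega$.

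First delete the points with $w_k<\delta^2\rho^n$. By \eqref{m3} this changes the sums in \eqref{m1} and \eqref{m2} by at most $C\delta^2\|f\|$.

Next, as long as there are two points $z',z''$ at a distance less than $\delta\rho$, with weights $w',w''$, replace them by their weighted barycenter $z$ on the joining geodesic, with the weight $w'+w''$. By induction, a point formed from $s$ original points is within $(s-1)\delta\rho$ of each of them. Also $s\le J$. Indeed, two such groups of size at most $J$ which are being merged have a union of diameter at most $4J\delta\rho<c\rho$, so their members come from different subfamilies.

The linear terms cancel in Taylor's formula at $z$. Hence
$$
|w'f(z')+w''f(z'')-(w'+w'')f(z)|\le C\delta^2\rho^nf^*(x_k),
$$
where $x_k$ is any original point of the group. Moreover, the value of $|f|+\rho|\nabla f|$ at a final point differs from its value at such an $x_k$ by at most $C\delta f^*(x_k)$. We arrive at $\delta\rho$-separated points $y_l$ with weights $\delta^2\rho^n\le v_l\le C\rho^n$. For small $\delta$, the inequalities \eqref{m1}--\eqref{m3} give
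\begin{gather}
\Big|\int_\M f\,dx-\sum_lv_lf(y_l)\Big|\le C\delta^2\|f\|,\label{n1}\\
\|f\|\le C\sum_lv_l\big(|f(y_l)|+\rho|\nabla f(y_l)|\big).\label{n2}
\end{gather}

It remains to remove the error in \eqref{n1}. Consider vectors $\zeta=(s_l,\tau_l)_l$, where $s_l\in\R$ and $\tau_l\in T_{y_l}\M$, with the norm $|\zeta|=\max_l\max(|s_l|,|\tau_l|)$. Define a functional on $(\Eo,\|\cdot\|)$ by
$$
\Phi(\zeta)f=\sum_lv_l(1+s_l)f\big(\exp_{y_l}(\rho\tau_l)\big).
$$
The derivative $A=\Phi'(0)$ is given by
$$
(A\zeta)f=\sum_lv_l\big(s_lf(y_l)+\rho\,\tau_l\cdot\nabla f(y_l)\big).
$$
By \eqref{n2} and the Hahn--Banach theorem, every functional $\ell$ equals $A\zeta$ for some $\zeta$ with $|\zeta|\le C\|\ell\|$. If $|\zeta|\le1/2$, the point $\exp_{y_l}(\rho\tau_l)$ stays within $\rho$ of the original points from which $y_l$ was formed. Therefore \eqref{m3} gives
\begin{equation}\label{n3}
\|\Phi'(\zeta)-A\|\le C|\zeta|,\qquad|\zeta|\le1/2 .
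\end{equation}

We use the iteration of Graves \cite{Gr}. Let $I$ be the integral over $\M$, let $\zeta_0=0$, and put $r_i=I-\Phi(\zeta_i)$. Choose $\zeta_{i+1}$ so that
$$
A(\zeta_{i+1}-\zeta_i)=r_i,\qquad|\zeta_{i+1}-\zeta_i|\le C\|r_i\| .
$$
We have $\|r_0\|\le C\delta^2$ by \eqref{n1}, and $\|r_{i+1}\|\le C\max(|\zeta_i|,|\zeta_{i+1}|)\|r_i\|$ by \eqref{n3}. For small $\delta$, induction gives $\|r_i\|\le2^{-i}\|r_0\|$ and $|\zeta_i|\le C\delta^2$. The limit $\zeta$ satisfies $\Phi(\zeta)=I$.

Fix $\delta$ so small that $|\zeta|\le\delta/4$. The nodes $z_l=\exp_{y_l}(\rho\tau_l)$ are then $\delta\rho/2$-separated, and the weights $\mu_l=v_l(1+s_l)$ lie between $\delta^2\rho^n/2$ and $C\rho^n$. The covering property follows from property (2) in Theorem \ref{PP}, since the points mentioned there were not deleted. The number of points has never increased. The theorem is proved.
\end{proof}

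\section{Periodic formulas with one node per cell}

Suppose that $L\cap B=\{0\}$. Then the single node $0$ with the weight $\det\Gamma$ is a periodic formula. Let $r(\theta)$ be the largest number of affinely independent points in $\mathcal F(\theta)$. By \eqref{double} we have $\dim K=m-r$, so Lemma \ref{repair} gives
\begin{equation}\label{one}
\kappa_n\le\frac{1+\langle m-r\rangle}{V(L)} .
\end{equation}

\begin{thm}\label{low}
One has $\kappa_1\le1/2$ and
$$
\kappa_2\le\frac6\pi\arctan\frac1{\sqrt{27}}<0.3632,\qquad
\kappa_3\le\frac8{9\pi}+\frac{54-38\sqrt2}{9}<0.312 .
$$
\end{thm}

\begin{proof}
For $n=1$ take $L=a\Z$ with $a>1$. Then $m=r\le2$ and $V(L)=2/a$, and we let $a\to1$.

By scaling, in \eqref{one} we may replace $B$ by any ball $sB$ with $s$ less than the minimal distance of $L$. The mean number of pairs in $\mathcal F(\theta)$ with a given difference $\pm v\in L$ is $\vol(sB\cap(sB+v))/\det L$.

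For $n=2$ take the hexagonal lattice with minimal distance $1$, and take $s=\sqrt7/3$. Distances in $\mathcal F(\theta)$ are $1$ or $\sqrt3$. If we delete one point from each pair at distance $\sqrt3$, the remaining points are equidistant, hence affinely independent. Thus $m-r$ is at most the number of such pairs. There are three differences $\pm v$ of length $\sqrt3$. Each gives an intersection of area $s^2(2\alpha-\sin2\alpha)$, where $\cos\alpha=\sqrt3/(2s)=\sqrt{27/28}$. Since $\sqrt3/(2s^2)=9\sqrt3/14=3\sin2\alpha$, we obtain
$$
\kappa_2\le\frac{\sqrt3/2+3s^2(2\alpha-\sin2\alpha)}{\pi s^2}=\frac{6\alpha}\pi .
$$

For $n=3$ take $L=2\Z^3\cup(2\Z^3+(1,1,1))$, with $\det L=4$, and take $s=3/2$. Distances in $\mathcal F(\theta)$ are $\sqrt3$, $2$ or $2\sqrt2$. Delete one point from each pair at distance $2\sqrt2$. At most two points remain in each coset of $2\Z^3$. Among three collinear or four coplanar points some two distances have a ratio of at least $\sqrt2>2/\sqrt3$. Hence the remaining points are affinely independent. There are six differences $\pm v$ of length $2\sqrt2$, and each gives an intersection of volume $\frac\pi{12}(6+2\sqrt2)(3-2\sqrt2)^2=\frac\pi{12}(54-38\sqrt2)$. Since $\vol(sB)=9\pi/2$, the estimate follows.
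\end{proof}

\begin{cor}
For all large $t$ there is a positive cubature formula of degree $t$ on $S^2$ with fewer than $0.3632\,t^2$ nodes.
\end{cor}

In higher dimensions we use random lattices. Let $L$ be distributed according to the invariant probability measure on lattices with a fixed value $V(L)=V$. The mean value formula of Siegel \cite{Si} and Rogers \cite{R55} states that for $1\le j\le n-1$ and measurable $H\ge0$,
\begin{equation}\label{siegel}
\mathbb E\sum H(z_1,\dots,z_j)=(\det L)^{-j}\int_{(\R^n)^j}H ,
\end{equation}
where the sum is over linearly independent $z_1,\dots,z_j\in L$. Let $\theta$ be uniform in $\R^n/L$. Averaging over $\theta$ first, we see that \eqref{siegel} also holds for the sum over $z_1\in\theta+L$ and linearly independent $z_2,\dots,z_j\in L$. In particular,
\begin{equation}\label{tuples}
\mathbb E\,\#\{\text{ordered affinely independent $j$-tuples in }\mathcal F(\theta)\}=V^j .
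\end{equation}
We write $\mathcal S$ for a set containing one vector from each pair $\pm v$ of non-zero vectors in $L\cap B$. The next proof uses the idea, due to Rogers \cite{R47}, of stretching a lattice along its short vectors.

\begin{thm}
For $n\ge3$ one has $\kappa_n\le\frac23e^{1/n}$.
\end{thm}

\begin{proof}
Take $V=2$ and put
$$
G=I+\sum_{v\in\mathcal S}\big(|v|^{-2}-1\big)\frac{vv^T}{|v|^2}.
$$
Then $G\ge I$, and $v^TGv\ge1$ for all non-zero $v\in L$. Adding the terms one at a time, we get $\det G\le\prod_{v\in\mathcal S}|v|^{-2}$. By \eqref{siegel}, $\mathbb E\log\det G\le2/n$.

For $a>1$ the lattice $L'=aG^{1/2}L$ meets $B$ only at $0$. No translate of $L'$ has three collinear points in $B$, so $m'-r'\le(m'-3)_+$. Since $a^{-1}G^{-1/2}B\subset B$, we have $m'(aG^{1/2}\theta)\le m(\theta)$. Also $(m-3)_+\le(m-1)(m-2)/6$ for every integer $m$. Applying \eqref{one} to $L'$ and letting $a\to1$, we get
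$$
2\kappa_n(\det G)^{-1/2}\le1+\tfrac16\langle(m-1)(m-2)\rangle .
$$
By \eqref{tuples} the expectation of the right side is $4/3$. By Jensen's inequality the expectation of the left side is at least $2\kappa_ne^{-1/n}$.
\end{proof}

\section{Periodic formulas in high dimensions}

In this section $n$ is large, and
$$
h=\lceil2\sqrt{n\log n}\,\rceil,\qquad q=n-h,\qquad V=2q-4h .
$$
Let $(L,\theta)$ be random as in section 5. Let $\mathcal G$ be the event that among the vectors
\begin{equation}\label{vectors}
(v,0),\ v\in\mathcal S,\qquad (y,1),\ y\in\mathcal F(\theta),
\end{equation}
of $\R^{n+1}$, any $q$ or fewer are linearly independent.

We shall need the geometric Brascamp--Lieb inequality (see \cite{BCCT}). It states that if linear maps $\Pi_i:\R^D\to\R^n$ and numbers $p_i>0$ satisfy $\Pi_i\Pi_i^*=I$ and $\sum p_i\Pi_i^*\Pi_i=I$, then $\int\prod f_i(\Pi_iz)^{p_i}dz\le\prod(\int f_i)^{p_i}$ for $f_i\ge0$. The count of dependent tuples below follows Rogers \cite{R55}. The estimate of the resulting integral is the one used by Ball \cite{Ba} and by Bobkov and Chistyakov \cite{BC}.

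\begin{lem}\label{general}
There is a $c>0$ such that $\mathbb P(\mathcal G^c)\le e^{-cn}$ for large $n$.
\end{lem}

\begin{proof}
If $\mathcal G$ fails, there is a minimal dependent set $(y_i,k_i)$, $i=1,\dots,s$, of the vectors \eqref{vectors}, with $2\le s\le q$. These vectors lie in the lattice $\widetilde L$ generated by $L\times\{0\}$ and $(\theta,1)$. So the relation between them is given by a primitive vector $\mathbf c\in\Z^s$ with non-zero entries. If $s=2$, then $|\mathbf c|^2\ge5$, since no two of the vectors are equal or opposite.

Fix $\mathbf c$ and $\mathbf k=(k_i)\in\{0,1\}^s\cap\mathbf c^\perp$. Let the columns of the matrix $A$ be a basis of $\Z^s\cap\mathbf c^\perp$, so that $\det A^TA=|\mathbf c|^2$. If $\mathbf k\ne0$, it is primitive, and we take it as the first column. Every ordered tuple with these data has the form $y_i=\sum_lA_{il}z_l$. Here either $\mathbf k=0$ and $z_1,\dots,z_{s-1}\in L$ are independent, or $z_1\in\theta+L$ and $z_2,\dots,z_{s-1}\in L$ are independent. By \eqref{siegel}, the expected number of such tuples is at most
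$$
(\det L)^{1-s}\,|\mathbf c|^{-n}\int_{(\R^n)^{s-1}}\prod_{i=1}^s\mathbf 1_B\Big(\sum_lO_{il}z_l\Big)dz ,
$$
where the columns of $O$ are an orthonormal basis of $\mathbf c^\perp$.

The $i$-th row of $O$ has squared length $p_i=1-c_i^2/|\mathbf c|^2$, and $\sum p_i=s-1$. We apply the Brascamp--Lieb inequality with $\Pi_iz=p_i^{-1/2}\sum_lO_{il}z_l$. Since $-p\log p\le1-p$, the integral is at most
$$
(\vol B)^{s-1}\prod_ip_i^{-np_i/2}\le(\vol B)^{s-1}e^{n/2}.
$$
Each minimal dependent set has $s!$ orderings. Consequently
$$
\mathbb P(\mathcal G^c)\le\sum_{s=2}^q\frac{2^sV^{s-1}}{s!}\sum_{\mathbf c}\Big(\frac e{|\mathbf c|^2}\Big)^{n/2}.
$$

The term with $s=2$ is $O(n(e/5)^{n/2})$. For $s\ge3$ we use $|\mathbf c|^2\ge s\prod|c_i|^{2/s}$ and $\sum_{l\ge1}l^{-n/s}\le n/(n-s)$. Since $V\le2n$, the $s$-th term is at most
$$
T_s=\frac1{s!}\Big(\frac{8n^2}{n-s}\Big)^s\Big(\frac es\Big)^{n/2}.
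$$
Fix $s_0$ with $e^{16}(e/s_0)^{1/2}\le1/2$. If $3\le s<s_0$, then $T_s\le(16n)^{s_0}(e/3)^{n/2}$. If $s_0\le s\le n/2$, then $T_s\le e^{16n}(e/s_0)^{n/2}\le2^{-n}$. If $n/2<s\le n-h$, then $s!\ge(n/2e)^s$, and
$$
T_s\le\Big(\frac{16en}h\Big)^n\Big(\frac{2e}n\Big)^{n/2}\le\Big(\frac C{\log n}\Big)^{n/2}.
$$
All these bounds are exponentially small, and there are fewer than $n$ terms.
\end{proof}

\begin{thm}\label{high}
There is an absolute constant $C$ such that for $n\ge2$
$$
\kappa_n\le\frac1{n+1}\left(1+C\sqrt{\frac{\log n}n}\right).
$$
\end{thm}

\begin{proof}
By section 5 we may assume that $n$ is large. Call $\theta$ \textit{good} for $L$ if $\mathcal G$ holds and $m(\theta)\le2q$, and \textit{bad} otherwise.

We first choose the lattice. On $\mathcal G\cap\{m>2q\}$ the set $\mathcal F(\theta)$ contains at least $m(2q-2h)^{2h}$ ordered affinely independent $(2h+1)$-tuples. By \eqref{tuples},
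$$
\mathbb E\big[m\mathbf 1_{\mathcal G\cap\{m>2q\}}\big]\le V\Big(\frac V{V+2h}\Big)^{2h}\le2ne^{-2h^2/n}\le2n^{-7}.
$$
Since $\mathbb Em^2=V^2+V$, Lemma \ref{general} and the Schwarz inequality show that $\mathbb E[(1+m)\mathbf 1_{\mathcal G^c}]$ is exponentially small. Hence the quantity $Z(L)=\langle(1+m)\mathbf 1_{\rm bad}\rangle$ satisfies $\mathbb P(Z>1/n)=O(n^{-6})$. On the other hand, $\mathbb E\#\mathcal S=V/2$, so
$$
\mathbb P(\#\mathcal S\ge q-1)\le\frac{q-2h}{q-1}\le1-\frac hn .
$$
We can therefore fix $L$ with $\#\mathcal S\le q-2$ and $Z(L)\le1/n$. Since good values of $\theta$ exist, $\mathcal S$ is linearly independent.

Choose $a\in\R^n$ with $v\cdot a=\pi$ for all $v\in\mathcal S$. Let $U$ be the span of $\mathcal S$, and choose $b\perp U$ which is not orthogonal to any vector of $L\setminus U$. For every real $\tau$ with $a+\tau b\notin\Gamma$, the two nodes $0$ and $a+\tau b$ with the weights $\frac12\det\Gamma$ form a periodic formula. Indeed, $1+e^{\pm iv\cdot(a+\tau b)}=0$ for $v\in\mathcal S$.

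Let $\theta$ be good. The numbers $b\cdot y$, $y\in\mathcal F(\theta)$, are distinct, since a relation $y-y'\in U$ would make $\#\mathcal S+2\le q$ of the vectors \eqref{vectors} dependent. So there is a real $\beta$, different from all of them, with at most $q$ of them on each side. By \eqref{double}, $K(\theta)=\{0\}$ if and only if the vectors
$$
\Big((y,1),\ e^{iy\cdot a}e^{i\tau(b\cdot y-\beta)}(y,1)\Big)\in\mathbb C^{2n+2},\qquad y\in\mathcal F(\theta),
$$
are linearly independent.

We check this by a degeneration, as in \cite{Dr}. Put $\tau=-i\sigma$ and let $\sigma\to+\infty$. The vectors with $b\cdot y<\beta$ tend to $((y,1),0)$. The others, after rescaling, tend to $(0,(y,1))$. By $\mathcal G$ the limits are independent. Hence some maximal minor is an entire function of $\tau$ which is not identically zero, and $K(\theta)=\{0\}$ for all real $\tau$ outside a discrete set.

The condition $K(\theta)=\{0\}$ depends only on the set $\mathcal F(\theta)-\theta\subset L$, and up to translation there are finitely many such sets. So one value of $\tau$ serves all good $\theta$. For this value $\langle\dim K\rangle\le Z(L)\le1/n$, and Lemma \ref{repair} gives
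$$
\kappa_n\le\frac{2+1/n}{2n-6h}.
$$
The theorem is proved.
\end{proof}

\section{A lower bound for generic metrics}

In this section $\mathcal L=\Delta\ge0$ is the Laplace--Beltrami operator of a metric $g$, and the space of metrics carries the $C^\infty$ topology.

\begin{thm}\label{lower}
Let $n\ge2$. For a residual set of metrics on $\M$ and for every $\omega$, every formula \eqref{exact} with real weights has $N\ge\No/(n+1)$.
\end{thm}

\begin{proof}
The metrics with simple spectrum form a residual set \cite{Uh}, \cite{BU}. Fix $D$ and $N\ge1$ with $(n+1)N<D$, and consider the open set of metrics for which $\lambda_0,\dots,\lambda_{D-1}$ are simple. Let $Z$ be the manifold of measures $\mu=\sum_{k=1}^Nw_k\delta_{x_k}$ with distinct nodes, non-zero weights and total mass $1$. Then $\dim Z<D-1$. It suffices to show that the metrics for which
$$
\Psi(g,\mu)=\big(\mu(u_1),\dots,\mu(u_{D-1})\big)
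$$
has a zero in $Z$ form a meager set. The signs of the $u_j$ are chosen continuously in a neighborhood of a given metric.

We claim that at each zero the derivative of $\sigma\mapsto\Psi(e^{2\sigma}g,\mu)$ at $\sigma=0$ is onto. Assume this, and choose a $(D-1)$-dimensional space $\Sigma$ of functions $\sigma$ on which the derivative is invertible. It remains invertible near a product $\mathcal U\times Z_0$, where $\mathcal U$ is an open neighborhood of the metric and $Z_0$ is a compact neighborhood of the measure. For $g\in\mathcal U$, the zeros $(\sigma,\mu)$ near $\{0\}\times Z_0$ form a manifold of dimension $\dim Z<\dim\Sigma$, whose projection to $\Sigma$ is a null set. Thus the relatively closed set of $g\in\mathcal U$ having a zero in $Z_0$ is nowhere dense. Countably many such products cover all zeros, which proves the theorem.

We turn to the claim. The variation of $\Delta$ is
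$$
\dot\Delta=-2\sigma\Delta-(n-2)\nabla\sigma\cdot\nabla .
$$
Since $\mu(u_j)=0$, the variation of $\mu(u_j)$ is $-\mu(R_j\dot\Delta u_j)$, where $R_j$ is the inverse of $\Delta-\lambda_j$ on $u_j^\perp$, extended by $R_ju_j=0$. If the claim fails, there are real $c_j$, not all zero, such that $\sum_{j=1}^{D-1}c_j\mu(R_j\dot\Delta u_j)=0$ for all real, hence all complex, $\sigma$. Put $f=\sum c_ju_j$.

The function $\Delta f$ does not vanish to infinite order at $x_1$. Otherwise the same would hold for all $\Delta^lf$, $l\ge1$. Each $c_ju_j$ is a linear combination of these functions, so this would contradict the strong unique continuation theorem \cite{Ar}.

Use normal coordinates at $x_1$. Take $\sigma=\chi e^{i\xi\cdot x}$, where $\chi=1$ near $x_1$ and $\supp\chi$ contains no other node. If $Q$ is a parametrix of $\Delta$, then $R_j\sim\sum_{l\ge0}\lambda_j^lQ^{l+1}$ as pseudodifferential operators. By pseudolocality the other nodes contribute $O(|\xi|^{-\infty})$. Therefore, as an asymptotic series for $|\xi|\to\infty$,
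\begin{equation}\label{series}
\sum_{l\ge0}Q^{l+1}\Big(\chi e^{i\xi\cdot x}\Big[-2\Delta^{l+1}f-i(n-2)\sum_{r,s}g^{rs}\xi_r\partial_s\Delta^lf\Big]\Big)(0)\sim0 .
\end{equation}

Let $\Delta_0=-\sum\partial_r^2$. Suppose that $H$ is a homogeneous polynomial of degree $k$, and that smooth functions $b_l$ satisfy $b_l=\Delta_0^lH+O(|x|^{k-2l+1})$. We use the expansion
$$
A(be^{i\xi\cdot x})(0)\sim\sum_\alpha\frac1{\alpha!}\,\partial_\xi^\alpha a(0,\xi)\,(-i\partial)^\alpha b(0)
$$
for an operator $A$ with symbol $a$, and the identity of power series in $\eta$
$$
\sum_{l\ge0}|\xi+\eta|^{-2l-2}|\eta|^{2l}=(|\xi|^2+2\xi\cdot\eta)^{-1}.
$$
Together they give
\begin{equation}\label{lead}
\sum_{l\ge0}Q^{l+1}(\chi e^{i\xi\cdot x}b_l)(0)=(2i)^kk!\,H(\xi)|\xi|^{-2k-2}+O(|\xi|^{-k-3}).
\end{equation}

For $n=2$, let $H$ be the first non-zero Taylor term of $\Delta f$. Then \eqref{lead} contradicts \eqref{series}.

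For $n\ge3$, let $P$ be the first non-zero Taylor term of $f-f(0)$, of degree $d\ge1$. We apply \eqref{lead} to $H=\Delta_0P$ and to $H=\partial_sP$. If $d=1$, the leading term of \eqref{series} is $-i(n-2)P(\xi)|\xi|^{-2}\ne0$. If $d\ge2$, the term of order $-d$ is
$$
2(2i)^{d-2}(d-2)!\,|\xi|^{-2d}\Big(-|\xi|^2\Delta_0P(\xi)+(n-2)d(d-1)P(\xi)\Big).
$$
The decomposition into harmonic polynomials shows that $-|\xi|^2\Delta_0$ has non-negative eigenvalues on homogeneous polynomials. So this term is not identically zero, and we have a contradiction again. The claim follows.
\end{proof}

Theorems \ref{main}, \ref{high} and \ref{lower} give the following result.

\begin{cor}
Let $n\ge2$, and let $N(\omega)$ be the least number of nodes in a positive formula exact on $\mathbf E_\omega(\Delta)$. For a generic metric,
$$
\frac1{n+1}\le\liminf_{\omega\to\infty}\frac{N(\omega)}{\No}\le\limsup_{\omega\to\infty}\frac{N(\omega)}{\No}\le\kappa_n\le\frac{1+C\sqrt{(\log n)/n}}{n+1}.
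$$
\end{cor}

Some restriction on the metric is needed for the lower bound. On a flat two-dimensional torus, lattice rules with a nearly hexagonal dual lattice attain the asymptotic ratio $\sqrt3/(2\pi)<1/3$.

\section{Discrete Fourier transform on compact homogeneous manifolds}

Let a compact Lie group act transitively on $\M$ by isometries. Let $\mathcal L=-\sum D_j^2$ be the Casimir operator, as in \cite[section 6]{PG}. The vector fields $D_j$ are skew-symmetric in $L_2(\M)$ and commute with $\mathcal L$. In \cite{PG} the product of two elements of $\Eo$ is shown to lie in $\mathbf E_{4d\omega}(\mathcal L)$, where $d$ is the dimension of the group. A standard tensor product argument, included below, removes the factor $d$.

\begin{thm}
Let $\kappa>\kappa_n$. For large $\omega$ there are at most $2^n\kappa\No$ nodes $z_k$ and positive weights $\mu_k$ such that
$$
\int_\M fu_j\,dx=\sum_k\mu_kf(z_k)u_j(z_k),\qquad f\in\Eo,\quad\lambda_j\le\omega .
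$$
\end{thm}

\begin{proof}
On $\Eo$ we have $\sum\|D_jf\|_2^2\le\omega\|f\|_2^2$. By the triangle inequality, the skew-symmetric operators $\widetilde D_j=D_j\otimes1+1\otimes D_j$ on $\Eo\otimes\Eo$ satisfy $0\le-\sum\widetilde D_j^2\le4\omega$. Multiplication of functions intertwines $\widetilde D_j$ with $D_j$. Hence $fu_j\in\mathbf E_{4\omega}(\mathcal L)$. It remains to apply Theorem \ref{main} to this space, with a slightly smaller $\kappa$, and to note that $\mathcal N_{4\omega}/\No\to2^n$.
\end{proof}

For example, for large $t$ all Fourier coefficients of a polynomial of degree $t$ on $S^2$ are given exactly by a positive formula with fewer than $1.453\,t^2$ nodes. The product Gauss rule uses about $2t^2$.

\end{document}
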